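\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mmp}{\mathfrak{p}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\su}{\mathfrak{su}}

\begin{document}

\title[Enlarging homogeneous fibers]{Enlarging homogeneous fibers: a short proof and a corrected criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For compact Lie groups $H\subset K\subset G$, Schwachh\"ofer and Tapp gave a criterion for a normal homogeneous metric on $G/H$ to stay nonnegatively curved when the fibers of $G/H\to G/K$ are slightly enlarged. We give a short proof that their condition is sufficient, and that the fibers can be scaled by any factor up to $4/3$ when $(K,H)$ is a symmetric pair. Their assertion that the condition is also necessary is false. We give an explicit counterexample, and show that adding one term makes the condition both necessary and sufficient.
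\end{abstract}
\maketitle

Consider compact Lie groups $H\subset K\subset G$ with Lie algebras $\mh\subset\mk\subset\mg$, and fix a bi-invariant metric $g_0=\lb\cdot,\cdot\rb$ on $G$. There are orthogonal splittings $\mk=\mh\oplus\mm$ and $\mg=\mk\oplus\ms$, and $\mmp=\mm\oplus\ms$ is the tangent space of $G/H$ at the base point. Norms and projections (written as superscripts) are taken with respect to $g_0$. For $t<1$, the inner product
\[
g_t(A,B)=\frac1{1-t}\lb A^\mm,B^\mm\rb+\lb A^\ms,B^\ms\rb,\qquad A,B\in\mmp,
\]
defines a $G$-invariant metric on $G/H$. It is normal homogeneous at $t=0$, and the fibers of $G/H\to G/K$ grow as $t$ increases.

The main theorem of Schwachh\"ofer and Tapp \cite[Theorem 0.1]{ST}, restated in \cite[Theorem 2.1]{KK}, has two parts. The first asserts that $g_t$ is nonnegatively curved for small $t>0$ if and only if, for some $C>0$,
\begin{equation}\label{old}
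|[X^\mm,Y^\mm]^\mm|\le C\,|[X,Y]|\qquad\text{for all }X,Y\in\mmp.
\end{equation}
The second asserts that $g_t$ is nonnegatively curved for all $t\le 1/4$ when $(K,H)$ is a symmetric pair. Here, as in their proof, this means that $[\mm,\mm]\subset\mh$.

This statement cannot be proved in full, because its ``only if'' assertion is false. In Sections 1 and 2 we prove the following corrected version.

\begin{theorem}\label{main}\hspace{1in}
\begin{enumerate}
\item The metric $g_t$ is nonnegatively curved for all small $t>0$ exactly when there is a constant $C>0$ with
\begin{equation}\label{new}
|[X^\mm,Y^\mm]^\mm|\le C\left(|[X,Y]|+|[X^\mm,Y^\mm]^\mh|\right)\qquad\text{for all }X,Y\in\mmp.
\end{equation}
More precisely, \eqref{new} gives nonnegative curvature for all $t\le\frac1{8(1+2C)^2}$, and nonnegative curvature at a single $t\in(0,1)$ gives \eqref{new}.
\item If $[\mm,\mm]\subset\mh$, then $g_t$ is nonnegatively curved for every $t\le1/4$.
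\end{enumerate}
\end{theorem}

Since \eqref{old} implies \eqref{new}, this contains the ``if'' assertion and the second part of their theorem. It also gives their ``only if'' assertion whenever $[\mm,\mm]\subset\mm$, for instance when $H$ is trivial, since the two conditions then coincide.

The method goes back to Cheeger \cite{Ch}. M\"uter introduced the moving planes used below and computed the curvature of $G$ scaled along $\mk$; see \cite{Zi}. Grove and Ziller \cite[Proposition 2.4]{GZ} obtained the factor $4/3$ for abelian subalgebras. The idea of treating an enlargement as a Cheeger deformation run backwards is taken from their work and from Bettiol and Mendes \cite[Lemma 3.2]{BM}, who use a semi-Riemannian submersion.

Our curvature formula is equivalent to the one in \cite[Section 3]{ST}, which is derived there from a general power series that builds on \cite{HT}. We obtain it directly from O'Neill's formula, in the form $P-tN$ with $P$ and $N$ sums of squares. Both directions of the criterion then reduce to the triangle inequality. This replaces the power series, the discriminant estimates, the case division and the compactness argument of \cite{ST}.

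The necessity of \eqref{old} is not argued in detail in \cite{ST}. In Section 3 we disprove it:

\begin{theorem}\label{counter}
Let $G=SU(2)^5$, with the same bi-invariant metric on each factor, and let
\[
K=\{(a,a,a,b,b)\mid a,b\in SU(2)\},\qquad H=\{(a,a,a,a,a)\mid a\in SU(2)\}.
\]
Then $g_t$ is nonnegatively curved for all $t\le1/72$, but \eqref{old} holds for no $C$.
\end{theorem}

That section also shows that the fibers can be enlarged for every chain $SU(3)\subset G_2\subset G$ or $G_2\subset \mathrm{Spin}(7)\subset G$. It ends with a short proof of the general assertion of \cite[Theorem 0.2]{ST}.

\section{A curvature formula}

In this section we compute the curvature of $g_t$. All sectional curvatures are unnormalized. We use two standard facts \cite{Be,ON}. In a bi-invariant metric, the curvature of $U,V$ is one quarter of the squared length of $[U,V]$. In a Riemannian submersion, the curvature of the images of horizontal fields $U,V$ exceeds the curvature of $U,V$ by three quarters of the squared length of the vertical part of $[U,V]$ (O'Neill's formula). When the fibers are the left cosets of a subgroup and the metric is left-invariant, we may take $U,V$ to be left-invariant.

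For $X,Y\in\mmp$, put
\[
Z=[X,Y],\qquad M=[X^\mm,Y^\mm]\in\mk,\qquad X_t=X-tX^\mm,\qquad Y_t=Y-tY^\mm,
\]
and let $k(t)$ be the $g_t$-curvature of $X_t,Y_t$. Every plane in $\mmp$ is spanned by such a pair. So $g_t$ is nonnegatively curved if and only if $k(t)\ge0$ for all $X,Y\in\mmp$.

\begin{prop}\label{formula}
For every $t<1$ we have $4k(t)=P-tN$, where
\begin{align*}
P&=|Z|^2+3|Z^\mh-2tM^\mh|^2,\\
N&=4|tM^\mh|^2+|tM^\mm|^2+\frac3{1-t}|Z^\mm-tM^\mm|^2.
\end{align*}
\end{prop}

\begin{proof}
Let $\hat g_t=\frac1{1-t}g_0|_\mk\oplus g_0|_\ms$, a left-invariant and right $K$-invariant metric on $G$. Let $\kappa(t)$ be the $\hat g_t$-curvature of $X_t,Y_t$, and put $W=Z^\mk-tM$. We first show that
\begin{equation}\label{kappa}
4\kappa(t)=|Z|^2-t^3|M|^2-\frac{3t}{1-t}|W|^2.
\end{equation}
By the Koszul formula, $\kappa(t)$ is a rational function of $t$. It therefore suffices to prove \eqref{kappa} for $t<0$.

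For such $t$, give $G\times K$ the bi-invariant metric $Q=g_0\oplus(-1/t)g_0$. The map $(a,b)\mapsto ab^{-1}$ identifies the quotient by the diagonal copy of $K$ with $G$, and the quotient metric is left-invariant. At the identity, the vertical vectors are $(A,A)$ with $A\in\mk$, and the horizontal vectors are $(U,tU^\mk)$ with $U\in\mg$. The latter has squared length $|U^\ms|^2+(1-t)|U^\mk|^2$ and projects to $U^\ms+(1-t)U^\mk$. Hence the quotient metric is $\hat g_t$.

The horizontal lifts of $X_t,Y_t$ are $(X,tX^\mm)$ and $(Y,tY^\mm)$. Their bracket is $(Z,t^2M)$, with squared length $|Z|^2-t^3|M|^2$. For $A\in\mk$,
\[
Q\big((Z,t^2M),(A,A)\big)=\lb W,A\rb,\qquad Q\big((A,A),(A,A)\big)=\frac{t-1}{t}|A|^2,
\]
so the vertical part of the bracket has squared length $\frac t{t-1}|W|^2$. O'Neill's formula gives \eqref{kappa}.

Now let $t<1$ be arbitrary, and consider the Riemannian submersion $(G,\hat g_t)\to(G/H,g_t)$. Since $[\mm,\ms]\subset\ms$,
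\[
[X_t,Y_t]^\mk=Z^\mk-(2t-t^2)M=W-t(1-t)M.
\]
O'Neill's formula therefore gives
\begin{align*}
4k(t)&=4\kappa(t)+\frac3{1-t}\,|W^\mh-t(1-t)M^\mh|^2\\
&=4\kappa(t)+\frac{3t}{1-t}|W^\mh|^2+3|W^\mh-tM^\mh|^2-3t^3|M^\mh|^2,
\end{align*}
where the second line follows by expanding the squares. Substituting \eqref{kappa} cancels the term in $|W^\mh|^2$ and leaves $P-tN$.
\end{proof}

\section{Enlarging the fibers}

In this section we read off Theorem~\ref{main} from Proposition~\ref{formula}. Completing the square in $Z^\mh$ gives a second expression for $P$:
\begin{equation}\label{P}
P=|Z^\ms|^2+|Z^\mm|^2+|2Z^\mh-3tM^\mh|^2+3|tM^\mh|^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
For part (1), suppose first that $g_t$ is nonnegatively curved for one $t\in(0,1)$. Then for all $X,Y\in\mmp$,
\[
t^3|M^\mm|^2\le tN\le P\le12\left(|Z|+|M^\mh|\right)^2,
\]
which is \eqref{new} with $C=\sqrt{12/t^3}$.

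Conversely, assume \eqref{new}. For $t\le0$ we have $k(t)\ge0$ because $P,N\ge0$, so let $0<t\le1/2$. The two expressions for $P$ show that $|Z|^2\le P$ and $3|tM^\mh|^2\le P$. By \eqref{new}, $|tM^\mm|\le2C\sqrt P$. Hence
\[
N\le\left(\tfrac43+4C^2+6(1+2C)^2\right)P\le8(1+2C)^2P,
\]
and $4k(t)=P-tN\ge0$ whenever $t\le\frac1{8(1+2C)^2}$.

For part (2), we have $M^\mm=0$, so Proposition~\ref{formula} and \eqref{P} give
\[
4k(t)=|Z^\ms|^2+\frac{1-4t}{1-t}|Z^\mm|^2+|2Z^\mh-3tM^\mh|^2+(3-4t)|tM^\mh|^2.
\]
Every term is nonnegative when $t\le1/4$.
\end{proof}

\section{Counterexamples and further applications}

In this section we show that the extra term in \eqref{new} cannot be dropped. The reason is visible for a commuting pair $X,Y$, where Proposition~\ref{formula} reads
\begin{equation}\label{comm}
k(t)=t^2(3-t)|M^\mh|^2-\frac{t^3(4-t)}{4(1-t)}|M^\mm|^2.
\end{equation}
Such a pair violates \eqref{old} as soon as $M^\mm\ne0$. But $M^\mm$ lowers the curvature only at third order, while $M^\mh$ raises it at second order.

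\begin{proof}[Proof of Theorem~\ref{counter}]
For $u\in\su(2)$, write
\[
d(u)=(u,u,u,u,u),\qquad e(u)=(2u,2u,2u,-3u,-3u).
\]
Then $\mh$ is the image of $d$, and $\mm$ is the image of $e$. With $w=[u,v]$,
\[
[e(u),e(v)]=(4w,4w,4w,9w,9w)=6d(w)-e(w).
\]
The $\mh$-part has squared length $180|w|^2$, and the $\mm$-part has squared length $30|w|^2$. Thus \eqref{new} holds with $C=1$, and $g_t$ is nonnegatively curved for $t\le1/72$ by Theorem~\ref{main}.

Now choose $u,v$ with $w\neq0$, and set
\[
X=(6u,0,0,-6u,0),\qquad Y=(0,6v,0,0,-6v).
\]
The entries of each vector sum to zero, so $X,Y\in\mmp$. Projection to $\mk$ averages the first three entries and the last two, so $X^\mm=e(u)$ and $Y^\mm=e(v)$. Therefore $[X,Y]=0$ while $[X^\mm,Y^\mm]^\mm=-e(w)\ne0$, and \eqref{old} fails.
\end{proof}

There are also examples in which $K/H$ is a round sphere.

\begin{prop}\label{sphere}
If $\Ad_H$ is transitive on the unit sphere of $\mm$, then $g_t$ is nonnegatively curved for small $t>0$. In particular, this holds for $SU(3)\subset G_2\subset G$ and for $G_2\subset\mathrm{Spin}(7)\subset G$, whatever the compact group $G$.
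\end{prop}

\begin{proof}
Let $u,v\in\mm$ be orthonormal. By transitivity, $v=[A,u]$ for some $A\in\mh$. Then $\lb A,[u,v]\rb=\lb[A,u],v\rb=1$, so $[u,v]^\mh\ne0$. By compactness there is a $C$ with $|[u,v]^\mm|\le C|[u,v]^\mh|$ for all orthonormal pairs. Every nonzero bracket of two elements of $\mm$ is a multiple of such a bracket, so \eqref{new} holds. In the two examples, the isotropy representations are the standard ones of $SU(3)$ on $\mathbb C^3$ and of $G_2$ on $\mathbb R^7$, which are transitive on unit spheres.
\end{proof}

For instance, embed $SU(3)\subset G_2$ diagonally in $G=G_2\times G_2$, with equal metrics on the factors. Since $(G_2,SU(3))$ is not a symmetric pair, there are $(u,u),(v,v)\in\mm$ whose bracket is not in $\mh$. These are the $\mm$-parts of the commuting vectors $(2u,0),(0,2v)\in\mmp$, so \eqref{old} fails again. The same vectors work in $SO(14)\supset G_2\times G_2$, so counterexamples exist with $G$ simple.

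Kerr and Kollross \cite{KK} determine when \eqref{old} holds for several classes of triples. Those algebraic results, and the nonnegatively curved metrics they produce, are unaffected. However, the failure of \eqref{old} does not by itself give negative curvature. By \eqref{comm}, a commuting pair with $M^\mh=0$ and $M^\mm\neq0$ does. We have not redone their classification for \eqref{new}.

Finally, \eqref{kappa} yields the general assertion of \cite[Theorem 0.2]{ST}, by the device of scaling up and then down from \cite{GZ}. We do not reprove that the five chains listed in that theorem satisfy its hypothesis.

\begin{prop}[Schwachh\"ofer--Tapp]
Suppose that $|X^\mm\wedge Y^\mm|\le C|[X,Y]|$ for all $X,Y\in\mmp$. Let $g$ be a left-invariant metric on $G$ which keeps $\mh,\mm,\ms$ mutually orthogonal and is a multiple of $g_0$ on $\ms$. If $g$ is close enough to $g_0$, then all planes in $\mmp$ have nonnegative $g$-curvature. If $g$ is also $\Ad_H$-invariant, the induced metric on $G/H$ is therefore nonnegatively curved.
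\end{prop}

\begin{proof}
Rescale so that $g=g_0$ on $\ms$, and write $g=\lb\Phi\,\cdot,\cdot\rb$. The hypothesis bounds $|M|$ by a constant times $|Z|$. By \eqref{kappa}, we can fix a small $t>0$ with $\kappa(t)\ge|Z|^2/8$ for all $X,Y\in\mmp$.

On $\mk$, put $L=\Phi^{-1}-(1-t)I$ and $g'=\lb L^{-1}\cdot,\cdot\rb$. As $g\to g_0$, we have $L\to tI$, so $g'$ is a left-invariant metric on $K$ tending to the bi-invariant metric $g_0/t$. Hence the $g'$-curvature of $LX^\mm,LY^\mm$ is at least $-\epsilon|X^\mm\wedge Y^\mm|^2$, where $\epsilon\to0$ as $g\to g_0$.

Multiplication $(G,\hat g_t)\times(K,g')\to G$ is the quotient map of the free isometric $K$-action $(a,b)\mapsto(ac^{-1},cb)$. At the identity, the horizontal vectors are $(U-tU^\mk,LU^\mk)$ with $U\in\mg$. Such a vector projects to $\Phi^{-1}U$ and has squared length $\lb\Phi^{-1}U,U\rb$. So the quotient metric, which is left-invariant, equals $g$. By O'Neill's formula, the $g$-curvature of $\Phi^{-1}X,\Phi^{-1}Y$ is at least $(1/8-\epsilon C^2)|Z|^2$, which is nonnegative for $g$ near $g_0$. Since $\Phi$ preserves $\mmp$, this covers every plane in $\mmp$. The last claim is O'Neill's formula for $G\to G/H$.
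\end{proof}

\end{document}
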